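# Reaching the Lowest Cost Exponent of the BTW Sandpile by Adjusting the Drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We assign the cost $s^\alpha$, $\alpha>1$, to an avalanche of size $s$ in the $L\times L$ BTW sandpile, and ask how far the mean cost can be lowered by changing only where grains are added. Earlier modifications of the drive gained a constant factor in simulations. We construct drives whose cost is of order $L^{2\alpha}$ and prove that this order is optimal. They move most or about half of the grains by $O(\ln L)$ sites and relocate the rest. On the open square any relocated fraction above $1/2$ suffices, and the gain over the ordinary drive is unbounded. On the cylinder any positive fraction suffices, and the optimal exponent can also be reached with every grain moved by $o(L)$.

## I. Introduction

A self-organized critical system [1] releases a slowly applied load in cascades of all sizes, and the rare large cascades cause most of the damage. It is natural to ask how much of this damage can be avoided when the toppling rule is fixed and only the loading can be changed.

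Parsaeifard and Moghimi-Araghi [2] studied this question by simulation, with the cost $s^\alpha$. Moving each grain to the highest nearby site lowered the BTW cost to about two thirds of its ordinary value, for $\alpha=3/2$ and $L=512$. Deeper searches gained little more, and the measured exponents did not change. Those exponents correspond to a cost growing roughly as $L^{3.3}$ at $\alpha=3/2$.

We prove that a suitable drive brings the cost down to order $L^{2\alpha}$, which is $L^3$ at $\alpha=3/2$, and that no drive of the same kind does better. The toppling rule is unchanged, and no grain is removed or delayed. Our drives use longer moves than those of Ref. [2]: either a fraction of the grains is relocated, or every grain may be moved over a distance that is large but can be $o(L)$.

Section II defines the model and the drives. Section III constructs the drives and bounds their avalanches. Section IV determines the optimal cost and compares it with that of the ordinary drive.

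## II. The BTW Model and Its Drives

We use two lattices: the open square $\{1,\dots,L\}^2$, and the cylinder, which is periodic in $x$ and open in $y$. Throughout, $L$ is a large power of two. Sites outside the open sides form the sink. The *level* $d(z)\in\{1,\dots,L/2\}$ of a site is its distance to the sink. Distances between sites are taken in the maximum norm.

Stable heights are $h\in\{1,2,3,4\}$. A higher site topples and passes one grain to each neighbor. We extend functions by zero on the sink and write
$$\Delta w(z)=\sum_{z'\sim z}w(z')-4w(z).$$
Toppling each site $z$ exactly $w(z)$ times turns $h$ into $h+\Delta w$.

Call $e=4-h$ the *deficit* of a configuration. We allow it to be any integer, and call the configuration stable if $e\ge0$. In the burning test the sink is burnt at the start, and a site burns once it has more than $e(z)$ burnt neighbors. A configuration is *burnable* if all sites burn. The recurrent configurations are the stable burnable ones. They include $h\equiv4$, and adding a grain and relaxing permutes them [3].

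The following is a form of the least action principle [4].

**Lemma 1.** *If $\xi$ is burnable, $v$ is integer valued and $\xi+\Delta v$ is stable, then $v\ge0$.*

*Proof.* Suppose that $\min v<0$, and let $A$ be the set where the minimum is attained. Let $z$ be the first site of $A$ to burn, and let it have $m$ neighbors outside $A$, counting the sink. Then $e(z)<m$ and $\Delta v(z)\ge m$. Hence $\xi(z)+\Delta v(z)>4$, a contradiction. ∎

At step $t$ a site $X_t$ is drawn uniformly. The drive then chooses the site $Y_t$ that receives the grain, using $X_t$, the past and its own randomness. The resulting avalanche has $s_t$ topplings. The ordinary drive is $Y_t=X_t$.

In a *$(\mu,\rho)$-drive*, the conditional probability, given the past, that $Y_t$ is farther than $\rho$ from $X_t$ is at most $\mu$. A drive of *range $r$* is a $(0,r)$-drive. The cost is
$$\langle s^\alpha\rangle=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T \mathbb E\,s_t^\alpha .$$

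Let $g$ solve $-\Delta g=1$. On the cylinder $g=y(L+1-y)/2$. On the square, the maximum principle bounds $g$ above by this function and below by $(d(z)^2-|\,\cdot-z|^2)/4$, for each $z$, where $|\cdot|$ is the Euclidean norm. In both cases
$$d^2/4\le g\le (L+1)^2/8 .$$
Each toppling lowers $\sum_z g(z)h(z)$ by one. This gives the sum rule behind Dhar's formula for the mean avalanche size [3]:
$$s_t=g(Y_t)+\sum_z g(z)\,[h_{t-1}(z)-h_t(z)]. \tag{1}$$
Thus $s_t\le2L^4$ always, and $\langle s\rangle=\langle g(Y)\rangle\le(L+1)^2/8$ for every drive.

## III. Modified Drives and Their Effect on Avalanches

Several kinds of sandpile control have been studied. Noël, Brummitt and D'Souza [5] tuned the probability of hitting a full site on a random graph, and Ref. [2] made this control local. Cajueiro and Andrade [6] triggered avalanches on purpose.

The closest rigorous work lets the controller remove grains and uses a cost linear in $s$. De Jongh, Boucherie and van Lieshout [7] optimized one intervention in a square of full sites. With Járai, they found long-run optimal policies on paths, complete graphs and stars [8]. These works do not determine how the best convex cost grows with $L$ in two dimensions.

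Our construction uses the known fact that waves of toppling move lines of missing grains through a nearly full pile [9,10]. A single grain can pull such a line across the lattice, at the price of order $L^3$ topplings. We arrange for the line to advance in small steps, and we let the locally placed grains fill it in once it stops.

Call a drive *$\kappa$-shallow* if, from every stable initial configuration,
$$\limsup_{t\to\infty}\mathbb P(\text{some site topples more than }\kappa\text{ times at step }t)\le e^{-c\ln^2L},$$
with $c>0$ independent of $L$.

**Theorem 1.** *For all large $L$ the following drives exist.*

*(a) On the open square, for fixed $\mu\in(1/2,1)$: a $1$-shallow $(\mu,\,2\ln L)$-drive.*

*(b) On the cylinder, for $8(\ln L/L)^{2/3}\le\mu\le1/2$: a $(17/\mu)$-shallow $(\mu,\,12\mu^{-1/2}\ln L)$-drive.*

*(c) On the cylinder, for $12(L^2\ln L)^{1/3}\le r\le L$: a $272(L/r)^2$-shallow drive of range $r$.*

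### A. The common scheme

Put $m_a=\min(d,a)$, and let $\Gamma_a$ be the indicator of level $a$. For $1\le a\le L/2$, direct calculation gives
$$-\Delta m_a=\begin{cases}2&\text{at diagonal sites of the square with }d\le a,\\ \Gamma_a&\text{at all other sites, and everywhere on the cylinder.}\end{cases}\tag{2}$$
The sum of this function is $4L$ on the square and $2L$ on the cylinder. Performing the topplings $m_a$ brings a line of missing grains from the boundary to level $a$. We call this a *trip* to $a$.

**Lists.** We split the lattice into *control sites*, which on the square include the diagonals, and *free sites*. The free sites form $n_f$ blocks of $b^2$ sites each. Every block has $K=b^2/4$ sites in each residue class of $d$ modulo 4.

Each block has a periodic list of its sites: first those with $d\equiv0$, then those with $d\equiv1$, and so on. Entries $jK+1,\dots,(j+1)K$ form *layer* $j$.

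The control sites share one periodic list, the *program*, which is divided into rounds $\ell=0,1,2,\dots$. Round $\ell$ contains one trip to each of the $L/8$ levels $a\equiv\ell+2 \pmod 4$. It names each control site $z$ exactly $\sum_a(-\Delta m_a)(z)$ times, the sum being over these levels. The order of the entries is given in subsections B and C.

Let $n=2L^2/b^2$ on the square and $n=L^2/b^2$ on the cylinder. By (2), a round has $n_cK$ entries, where $n_c=n-n_f$.

**The rule.** Keep $n$ counters, one for each block and $n_c$ for the program. When a block's counter is advanced, the grain goes to the next site of that block's list. When any program counter is advanced, the grain goes to the next site of the program. Fix $0<\beta\le1/4$. At each step:

1. With probability $\beta$, advance a lowest counter.
2. Otherwise, if $X_t$ lies in a block, advance that block's counter with probability $L^2/(nb^2)$. In all remaining cases advance a uniformly chosen program counter.

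Rule 2 advances each counter with probability $1/n$. The grain stays in the block of $X_t$ except with probability at most $\beta+n_c/n$.

**Preparation.** Let $h^*$ equal 3 at the free sites with $d\equiv0,1\pmod 4$, and 4 at the other free sites. At control sites it will be 3 or 4, as specified later. Given the initial configuration $h_0$, put
$$w=\lfloor5g\rfloor,\qquad \nu_0=h^*-h_0-\Delta w .$$
Since $1<-\Delta w<9$, we have $1\le\nu_0\le11$ and $h_0+\nu_0\ge4$.

At first, the steps that fall under rule 1 are used to deliver the grains $\nu_0$, and they advance no counter. This takes at most $11L^2/\beta$ steps on average. From then on the configuration is recurrent, and
$$h_t=h^*+\nu_t+\Delta v_t .\tag{3}$$
Here $\nu_t$ counts the grains placed from the lists, and $v_t$ is the cumulative number of topplings minus $w$. The avalanche at step $t$ is therefore $v_t-v_{t-1}$.

Call the counters *balanced* if no two differ by more than $K$. The next lemma uses the exponential potentials of Peres, Talwar and Wieder [11].

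**Lemma 2.** *From any initial counts, rules 1 and 2 give*
$$\limsup_{t\to\infty}\mathbb P(\text{not balanced at time }t)\le2^{12}(n/\beta)^4e^{-\beta K/8}.$$

*Proof.* Let $x_i$ be counter $i$ minus the mean of the counters. Put
$$\Phi=\sum_i e^{\beta x_i/2},\qquad \Psi=\sum_i e^{-\lambda x_i},\qquad\lambda=\beta/4 .$$
If $x_i>0$, counter $i$ is not a lowest one. The expected value of $e^{\beta x_i/2}$ is then multiplied in one step by
$$e^{-\beta/2n}\left[1+(1-\beta)(e^{\beta/2}-1)/n\right]\le e^{-\beta^2/4n}.$$
If $x_i\le0$, the next value of $e^{\beta x_i/2}$ is at most 2. Hence $\limsup\mathbb E\Phi\le16n^2/\beta^2$.

Let $\psi$ be the largest term of $\Psi$. The conditional mean of the next value of $\Psi$ is
$$e^{\lambda/n}\left[\Psi-(1-e^{-\lambda})\big((1-\beta)\Psi/n+\beta\psi\big)\right].$$
If $\psi\ge3\Psi/2n$, this is at most $e^{-\beta^2/16n}\Psi$.

Otherwise more than $n/3$ terms of $\Psi$ are at least $\psi/2$, and each of these has $x_i\le-\lambda^{-1}\ln(\psi/2)$. Since $\sum x_i=0$, it follows that $\lambda^{-1}\ln(\psi/2)\le2\max_i x_i$. So $\psi\le2\Phi$, and the next value of $\Psi$ is at most $4n\Phi$.

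The two cases together give $\limsup\mathbb E\Psi\le2^{11}(n/\beta)^4$. Unbalanced counters have some $|x_i|>K/2$, and Markov's inequality finishes the proof. ∎

We apply the lemma conditionally on the counts at the end of the preparation. In each case below, $n/\beta$ is polynomial in $L$ and $\beta K$ is at least a constant times $\ln^2L$. It therefore suffices to bound an avalanche that occurs between two balanced states.

**Bookkeeping.** Let $U$ be the sum of $m_a$ over the trips that the program has completed. Put
$$\xi=h^*+\nu_t+\Delta U .$$
From now on $e$ denotes the deficit of $\xi$. When the counters are balanced, we have:

**(F)** *On free sites $e\in\{0,1\}$. Moreover, $e=0$ on the free sites of any level whose trip in the current round is not yet completed.*

To see this, note that in round $\ell$ the mean program counter lies in $[\ell K,(\ell+1)K)$. Every block counter then lies in $[(\ell-1)K,(\ell+2)K]$. So each block has served all layers up to $\ell-2$ and none from $\ell+2$ on.

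The deficits filled by layer $j$ are created by the trips of round $j-2$, or by $h^*$ when $j=0,1$. Thus only the layers $\ell-1,\dots,\ell+2$ can have deficits left. These layers occupy different sites, and layer $\ell+2$ has deficits only on levels whose trip is completed. This proves (F).

By (3), $h_t=\xi+\Delta(v_t-U)$, and $h_t$ is stable and burnable. Applying Lemma 1 twice gives, for integer functions $w^\pm$,
$$\xi+\Delta w^-\ \text{burnable and}\ \ \xi+\Delta w^+\ \text{stable}\quad\Longrightarrow\quad U+w^-\le v_t\le U+w^+ .\tag{4}$$
It remains to choose programs for which these two bounds stay close.

### B. The open square

Let $b$ be the smallest power of two with $b\ge\ln L$, and let $\beta=(\mu-\frac12)/2$. Cut the square into $b\times b$ tiles. The control sites are the tiles that meet a diagonal, together with the tiles sharing a side with them. There are at most $6L/b$ such tiles, and $h^*=4$ on them.

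The other tiles are the blocks. On each block, $d$ depends linearly on one coordinate, so the residue classes have equal size. Since $n_c/n\le\frac12+3b/L$, this is a $(\mu,2\ln L)$-drive for large $L$.

Each level is a square ring. The trips of a round are made one after another, in any fixed order. The trip to $a$ has the following entries:

* Stages $l=1,\dots,a$, in this order. Stage $l$ puts two grains on each of the four corners of ring $l$.
* A closing part, which puts one grain on every other control site of ring $a$.

By (2), these are the required grains. On control sites, $-e$ is the number of grains received during the current trip.

Suppose that $l$ stages have been completed and $l'$ have been begun, so that $l'\in\{l,l+1\}$. We take $w^-=m_l$ and $w^+=m_{l'}$, with $m_0=0$.

The configuration $\xi+\Delta m_{l'}$ is stable. On free sites this follows from (F). On control sites, $-\Delta m_{l'}$ covers every grain placed in the current trip.

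The deficit of $\xi+\Delta m_l$ is at most 0 on the diagonals, at most $\Gamma_l$ on the other control sites, and at most $1+\Gamma_l$ on free sites. If $l\ge1$, it burns in the following order.

1. Rings $1,\dots,l-1$ burn from the outside inward. In each ring the corners burn first. Each further site then has a burnt outer neighbor and a burnt neighbor in its own ring.
2. The corners of ring $l$ burn. Their neighbors in that ring are control sites with two burnt neighbors, so they burn too.
3. Inside ring $l$, all sites on or next to a diagonal have deficit at most 0. The fire runs along them to the center.
4. The rings inside ring $l$ burn from the center outward, each starting from its corners.
5. The rest of ring $l$ burns. Each site in turn has three burnt neighbors.

If $l=0$, step 1 burns all the rings.

Thus (4) applies. Consider one step of the drive. If it starts with $l<a$ completed stages, then $v\ge U+m_l$ before the step and $v\le U+m_{l+1}$ after it. If it starts in the closing part, both bounds equal $U+m_a$. Since $m_{l+1}-m_l\le1$, no site topples twice. This proves Theorem 1(a). ∎

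### C. The cylinder

On the square, half of the grains go to the diagonals. On the cylinder we can use far fewer control grains, by letting each one advance the line by $k$ rows.

Let $k$ and $b$ be the smallest powers of two with $k\ge4/\mu$ and $b\ge\sqrt k\ln L$. Put $\beta=2/k$ and $J=L/2k$. The assumption on $\mu$ gives $k\ge8$ and $bk\le2L$.

Let $x_i=2ki$ for $i=1,\dots,J$. The control sites are the columns $x_i-1,\ x_i,\ x_i+1,\ x_i+2$. The *flanks* are the sites $(x_i\pm1,y)$ with $y\le L/2$. We set $h^*=3$ on the flanks and $h^*=4$ on the other control sites.

The number of free columns, $L-2L/k$, is divisible by $b$. Partition the free sites into blocks of $b$ consecutive free columns and $b$ consecutive rows. A block has diameter at most $2b\le12\mu^{-1/2}\ln L$. Also $\beta+n_c/n=4/k\le\mu$, so the drive is of the stated kind.

**The program.** Round $\ell$ consists of one *pass* for each $\sigma\in\{1,\dots,k\}$ with $\sigma\equiv\ell+2\pmod4$. A pass treats the levels
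$$a_j=\sigma+(j-1)k,\qquad j=1,\dots,J,$$
in decreasing order. We put $a_0=0$. The trip to $a_j$ has the following entries:

* The *pins* $(x_j,a_1),\dots,(x_j,a_{j-1})$, in this order.
* A closing part, which names every control site of level $a_j$ once, except the sites $(x_i,a_j)$ with $i\ge j$.

The trip is completed when its closing part ends. After the trip to $a_1$, the pass ends by naming the *caps* $(x_j,a_j)$, $j=1,\dots,J$.

The site $(x_i,a_j)$ is named as a pin if $i>j$, as a cap if $i=j$, and in a closing part if $i<j$. So every control site of the levels $a_j$ is named exactly once, as (2) requires.

Suppose that the trip to $a_j$ is in progress and that $q\le j-1$ of its pins have been placed. On control sites,
$$e=\mathbf 1_{\rm flanks}+\mathbf 1_C-\mathbf 1_P-\mathbf 1_R,\tag{5}$$
where
$$C=\{(x_i,a_i):i>j\},\qquad P=\{(x_i,a_l):i>j,\ 1\le l\le j\}\cup\{(x_j,a_l):1\le l\le q\},$$
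and $R$ is the set of sites already served in the current closing part. The set $R$ is empty unless $q=j-1$.

Together with (F), equation (5) shows that $e\le1$ everywhere. It also shows that $e\le0$ on the column $x_j$ and on the row $y^*=L+1-a_j$. This row lies in the upper half, where there are no flanks or caps.

**Lower bound.** Take $w^-=m_{a_q}$. We use one observation repeatedly. A row with deficits at most 1 burns completely if an adjacent row is burnt and one of its own sites burns.

If $q=0$, the rows burn one after another from the bottom, each starting in column $x_j$.

If $q\ge1$, the deficit of $\xi+\Delta w^-$ is $e+\Gamma_{a_q}$, and it burns in the following order.

1. The rows of level less than $a_q$ burn from the two open ends, each starting in column $x_j$.
2. The latest pin $(x_j,a_q)$ has deficit 0 and burns. The fire then climbs column $x_j$ through all rows of level greater than $a_q$.
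3. The row $y^*$ is one of these rows. Its deficits are at most 0, so it burns.
4. The other rows of level greater than $a_q$ burn one after another, moving away from $y^*$.
5. The two rows of level $a_q$ now have both adjacent rows burnt. Their deficits are at most 2, and at most 1 in column $x_j$. So they burn as well.

**Upper bound.** Let $S$ be the union of the vertical segments
$$\{x_i\}\times[1,a_i-1]\quad(i>j),\qquad \{x_j\}\times[1,a_{q+1}-1].$$
Take $w^+=m_{a_{q+1}}+\mathbf 1_S$. The deficit of $\xi+\Delta w^+$ is
$$e+\Gamma_{a_{q+1}}-\Delta\mathbf 1_S .$$
The term $-\Delta\mathbf 1_S$ is at least 2 on $S$. It equals $-1$ at the flanks beside each nonempty segment and at the site just above it, and it vanishes elsewhere. Every negative contribution is cancelled by a separate positive one:

* The pins $P$ lie in $S$.
* If $R$ is not empty, it lies on level $a_j=a_{q+1}$, where $\Gamma_{a_{q+1}}=1$.
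* A flank beside $S$ has its own unit of deficit in (5).
* The site above the segment in column $x_i$, $i>j$, belongs to $C$.
* The site above the segment in column $x_j$ has level $a_{q+1}$ and is not in $R$.

So $\xi+\Delta w^+$ is stable.

While the caps are being filled we take $w^\pm=0$. In that period $e\in\{0,1\}$ everywhere and $e=0$ on the column $x_1+2$. Hence $\xi$ is stable and burns row by row.

In all cases $w^+-w^-\le k+1$. The lower bound $U+w^-$ changes only when a pin is placed or a trip is completed, and it then rises by at most $k$. By (4), no site topples more than $2k+1\le17/\mu$ times in one step. This proves Theorem 1(b). ∎

### D. Drives of limited range

To prove (c), we run the drive of (b) with $\mu=(r/4L)^2$. We keep the law of the process $(Y_t)$ and change only its coupling to $(X_t)$.

We need one elementary fact. If a law on $\{1,\dots,L\}$ is within total variation distance $p$ of the uniform law, their distribution functions differ by at most $p$. Their monotone coupling therefore moves each point by less than $pL+1$.

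Condition on the past. With probability $1-p$, where $p=1-(1-\beta)(1-2/k)\le\mu$, the drive uses the block of a uniformly chosen free site. Otherwise it does something exceptional: it follows rule 1, or it advances a uniformly chosen program counter.

Draw in advance, independently of $X_t$, which exceptional action would be taken. Let $z^*$ be the site that would receive the grain. Let $B$ be a band of $H=\lceil L\sqrt p\,\rceil$ consecutive rows containing $z^*$. Now move the point $X_t$ as follows.

1. Move it vertically, so that its law becomes $(1-p)\,\mathrm{unif}+p\,\mathrm{unif}_B$. The distance is less than $pL+1$.
2. If it now lies in $B$, move it horizontally, so that its column has law $(1-p')\,\mathrm{unif}+p'\delta$. Here $\delta$ is the point mass at the column of $z^*$, and
$$p'=\frac{p}{p+(1-p)H/L}\le\sqrt p .$$
Flag the point if it falls in the component $\delta$. The distance is less than $L\sqrt p+1$.
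3. The point is flagged with probability exactly $p$. In that case take the exceptional action, which moves it by less than $H$ rows.
4. An unflagged point is uniform on the cylinder. Move it horizontally by less than $2L/k+1$, so that it becomes uniform on the free sites, and use its block.

The total displacement is at most
$$2L\sqrt\mu+2L/k+2b+4\le \frac r2+\frac r{32}+\frac{48L\ln L}{r}+4\le r$$
for large $L$. Since $17/\mu=272(L/r)^2$, this proves Theorem 1(c). ∎

## IV. Optimization of the Cost over the Drive

**Theorem 2.** *Fix $\alpha>1$ and let $L$ be large.*

*(i) On either lattice, every $(\mu,\rho)$-drive with $\mu<1$ and $\rho\le(1-\mu)L/16$ has*
$$\langle s^\alpha\rangle\ge\left[2^{-11}(1-\mu)^3\right]^\alpha L^{2\alpha}.$$

*(ii) The three drives of Theorem 1 satisfy, respectively,*
$$\langle s^\alpha\rangle\le L^{2\alpha},\qquad \langle s^\alpha\rangle\le\Big(\frac{17}{\mu}\Big)^{\alpha-1}L^{2\alpha},\qquad \langle s^\alpha\rangle\le\Big(\frac{272L^2}{r^2}\Big)^{\alpha-1}L^{2\alpha}.$$

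*(iii) For the ordinary drive on the open square, $\langle s^\alpha\rangle/L^{2\alpha}\to\infty$.*

*Proof.* (i) Put $\delta=(1-\mu)/16$. The probability that $d(X_t)\le2\delta L$ is at most $8\delta$. So $d(Y_t)>\delta L$ with probability at least $1-8\delta-\mu=(1-\mu)/2$. By (1) and $g\ge d^2/4$,
$$\langle s\rangle\ge(1-\mu)\delta^2L^2/8 .$$
Jensen's inequality gives the claim.

(ii) For a $\kappa$-shallow drive, $s_t\le\kappa L^2$ outside the exceptional event, and $s_t\le2L^4$ always. Hence
$$\langle s^\alpha\rangle\le(\kappa L^2)^{\alpha-1}\frac{(L+1)^2}8+(2L^4)^\alpha e^{-c\ln^2L}\le\kappa^{\alpha-1}L^{2\alpha}.$$

(iii) We use two known results. The stationary laws on finite sets exhausting $\mathbb Z^2$ converge locally to one limit [12,13]. Under this limit, the avalanche caused by one grain is almost surely finite, as Bou-Rabee proved [14, Theorem 1.1].

For fixed $M$, the event $s\le M$ depends only on the heights within distance $M+1$ of the added grain. The two results therefore give
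$$\lim_{M\to\infty}\limsup_{L\to\infty}\mathbb P(s>M)=0 .$$
By the proof of (i), $\langle s\rangle\ge c_0L^2$ with $c_0=2^{-11}$. Put $p_L=\mathbb P(s>c_0L^2/2)$, so that $p_L\to0$. Hölder's inequality gives
$$c_0L^2/2\le\langle s^\alpha\rangle^{1/\alpha}\,p_L^{1-1/\alpha},$$
which proves the claim. ∎

Parts (i) and (ii) determine the order of the lowest cost. It is $L^{2\alpha}$ among $(\mu,\rho)$-drives with $\rho$ a sufficiently large multiple of $\ln L$. This holds for each fixed $\mu\in(1/2,1)$ on the square and each fixed $\mu\in(0,1)$ on the cylinder. On the cylinder it also holds for drives of range $\varepsilon L$, for each fixed $0<\varepsilon\le1/16$. One drive attains this order for all $\alpha>1$ at once.

The intervention can even be made to vanish in the limit. On the cylinder, either $\mu=1/\ln L$ or $r=L/\ln L$ gives the cost $L^{2\alpha+o(1)}$. More generally, for $0<\gamma<2/3$, either $\mu=L^{-\gamma}$ or $r=L^{1-\gamma/2}$ confines the avalanches, apart from negligible exceptions, to sizes $O(L^{2+\gamma})$.

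The gain does not come from disposing of sand near the boundary. For a drive of range $r=o(L)$ on the cylinder, (1) gives $\langle s\rangle\sim L^2/12$, exactly as for the ordinary drive. The same number of topplings is divided more evenly among the avalanches.

On the square, dropping a fraction $\mu$ of the grains at the boundary would not achieve this either. Such a drive preserves the ordinary stationary law, so it retains at least a fraction $1-\mu$ of the ordinary cost.

Part (iii) proves that the gain on the square is unbounded. Simulations indicate that it is a power of $L$. Reference [2] reports $\tau\simeq1.28$ and $D\simeq2.7$ for its maximum-height drive, the same as for the ordinary one. Simple finite-size scaling would then give $\langle s^\alpha\rangle\sim L^{D(1+\alpha-\tau)}$, the value $L^{3.3}$ quoted in Section I. This comparison is numerical and only approximate, since the model shows multiscaling [15]. None of our proofs uses it.

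## V. Conclusion

The lowest order of cost allowed by the conservation of sand, $L^{2\alpha}$, can be reached in the two-dimensional BTW model by changing the drive alone. The saturation of the gain found in Ref. [2] is therefore not a limit on all drives. On the open square almost every avalanche can be reduced to at most one toppling per site. On the cylinder an arbitrarily small relocated fraction gives the optimal order.

Our drives read the heights only once, but they need shared counters and an exact record of the added grains. We have not shown that a strictly bounded range can change the cost exponent, nor that $\mu\le1/2$ suffices on the open square. The construction relies on deterministic toppling and does not cover the Manna model.

## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] B. Parsaeifard and S. Moghimi-Araghi, *Controlling cost in sandpile models through local adjustment of drive*, arXiv:1908.04991.

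[3] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990); S. N. Majumdar and D. Dhar, Physica A **185**, 129 (1992).

[4] A. Fey, L. Levine and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[5] P.-A. Noël, C. D. Brummitt and R. M. D'Souza, Phys. Rev. Lett. **111**, 078701 (2013).

[6] D. O. Cajueiro and R. F. S. Andrade, *Controlling self-organized criticality in sandpile models*, arXiv:1305.6648.

[7] M. C. de Jongh, R. J. Boucherie and M. N. M. van Lieshout, *Optimal local interventions in the two-dimensional Abelian sandpile model*, arXiv:2603.24459.

[8] M. C. de Jongh, A. A. Járai, R. J. Boucherie and M. N. M. van Lieshout, *Controlling avalanche sizes in the Abelian sandpile model*, arXiv:2611.15549.

[9] S. Caracciolo, G. Paoletti and A. Sportiello, EPL **90**, 60003 (2010).

[10] N. Kalinin and M. Shkolnikov, *Tropical curves in sandpiles*, arXiv:1509.02303.

[11] Y. Peres, K. Talwar and U. Wieder, Random Struct. Algorithms **47**, 760 (2015).

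[12] S. R. Athreya and A. A. Járai, Commun. Math. Phys. **249**, 197 (2004); erratum, **264**, 843 (2006).

[13] A. A. Járai and N. Werning, J. Theor. Probab. **27**, 153 (2014).

[14] A. Bou-Rabee, *Sandpile avalanches in two dimensions are finite*, arXiv:2610.13940.

[15] C. Tebaldi, M. De Menech and A. L. Stella, Phys. Rev. Lett. **83**, 3952 (1999).
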